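\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.0in]{geometry}
\usepackage{amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Dimension-free estimates for Bessel process in half-line]{Dimension-free estimates and uniform asymptotics of transition probability density for Bessel process in half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the transition density $p_a^{(\mu)}(t,x,y)$ of the Bessel process killed at a level $a>0$. We prove two-sided estimates with absolute constants for all $\mu\in\R$, $t>0$ and $x,y>a$. We also find the asymptotic form of the density whenever $|\mu|+t+1/t+x+y\to\infty$. As consequences we obtain the optimal dependence on $\mu$ of the constants in the theorem of Bogus and Ma{\l}ecki, and dimension-free estimates and asymptotics of hitting time densities.
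\end{abstract}

\maketitle

\section{Introduction}

The Bessel process with index $\mu\in\R$, killed at zero if $\mu<0$, has the transition density
\begin{equation}\label{eq:p}
p^{(\mu)}(t,x,y)=\frac yt\left(\frac yx\right)^{\mu}\exp\left(-\frac{x^2+y^2}{2t}\right)I_{|\mu|}\left(\frac{xy}{t}\right),\qquad t,x,y>0,
\end{equation}
with respect to the Lebesgue measure. Let $p_a^{(\mu)}(t,x,y)$, $x,y>a$, be the density of the process killed on hitting $a>0$, and put $\rho_a^{(\mu)}=p_a^{(\mu)}/p^{(\mu)}$. Bogus and Ma{\l}ecki \cite{BM1} proved that for $\mu\ne0$
\begin{equation}\label{eq:BM}
c(\mu)\le \rho_a^{(\mu)}(t,x,y)\Big/\left[\left(1\wedge\frac{(x-a)(y-a)}{t}\right)\left(1\vee\frac t{xy}\right)\right]\le C(\mu),
\end{equation}
with unspecified positive constants. In \cite{BM2} they found a different, logarithmic, estimate for $\mu=0$. We first show that a single elementary formula covers all indices, with constants that do not depend on the index. Throughout the paper $f\approx g$ means that $f/g$ lies between two \emph{absolute} positive constants.

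\begin{theorem}\label{thm:1}
For all $\mu\in\R$, $a>0$, $t>0$ and $x,y>a$ we have
\begin{equation}\label{eq:main}
p_a^{(\mu)}(t,x,y)\approx\left(1\wedge\gamma_a^{(\mu)}(t,y)\log\frac xa\right)\left(1\wedge\gamma_a^{(\mu)}(t,x)\log\frac ya\right)p^{(\mu)}(t,x,y),
\end{equation}
where
\[
\gamma_a^{(\mu)}(t,y)=\frac{a(y-a+\sqrt t)}{t}+\frac{\mu^2t}{a^2+|\mu|t}+\frac1{\log\Big(2+\frac{t}{a(y+\sqrt t)}\Big)}.
\]
\end{theorem}

The Bessel function in \eqref{eq:p} may also be replaced by an elementary expression with absolute constants, see \eqref{eq:Iest}. By scaling, $\rho_a^{(\mu)}(t,x,y)=\rho_1^{(\mu)}(t/a^2,x/a,y/a)$, so from now on $a=1$.

Our second result removes the constants in the limit. Define
\begin{equation}\label{eq:F}
F(t,x,y)=1-e^{2(x-1)/t}\,\frac{I_{|\mu|}(v)K_{|\mu|}(vx)}{K_{|\mu|}(v)I_{|\mu|}(vx)},\qquad v=\frac{y+\sqrt t}{t},
\end{equation}
and
\[
\Phi(t,x,y)=F(t,x,y)F(t,y,x),\qquad N=(1+|\mu|)^{4/3}\,t+\frac{((x\vee y)-1)^2}{t}.
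\]

\begin{theorem}\label{thm:2}
For all $\mu\in\R$, $t>0$ and $x,y>1$ we have $\rho_1^{(\mu)}(t,x,y)\approx\Phi(t,x,y)$. Moreover, there is an absolute constant $C$ such that, whenever $N\ge3$,
\begin{equation}\label{eq:asym}
\left|\frac{p_1^{(\mu)}(t,x,y)}{\Phi(t,x,y)\,p^{(\mu)}(t,x,y)}-1\right|\le C\varepsilon,\qquad \varepsilon=N^{-(1\wedge2|\mu|)/4}\wedge\frac{\log\log N}{\log N}.
\end{equation}
\end{theorem}

Thus $\Phi$ is asymptotically exact when $t\to\infty$, uniformly in $\mu,x,y$, and also when $|\mu|\to\infty$ with $t\gg|\mu|^{-4/3}$, uniformly in $x,y$. We do not claim that the rate $\varepsilon$ is optimal. When $N$ stays bounded and $t\to0$, a different function appears. For $g\ge0$ and $\xi,\eta>0$ let
\[
\Psi_g(\xi,\eta)=\pr\left(b_s+\tfrac g2\,s(1-s)>0\ \text{ for all }s\in[0,1]\right),
\]
where $b$ is the Brownian bridge of length $1$ from $\xi$ to $\eta$. In particular $\Psi_0(\xi,\eta)=1-e^{-2\xi\eta}$.

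\begin{theorem}\label{thm:3}
For every $A>0$ there is $C(A)$ such that, whenever $t\le1$ and $N\le A$,
\[
\left|\frac{\rho_1^{(\mu)}(t,x,y)}{\Psi_{g}\big(\frac{x-1}{\sqrt t},\frac{y-1}{\sqrt t}\big)}-1\right|\le C(A)\sqrt t,\qquad g=\mu^2t^{3/2}.
\]
\end{theorem}

If $|\mu|+t+1/t+x+y\to\infty$ along a sequence on which $N$ is bounded, then $t\to0$. Hence Theorems \ref{thm:2} and \ref{thm:3} together give the asymptotics of $p_1^{(\mu)}$ in every such limit. We record two further consequences.

\begin{corollary}\label{cor:1}
The best constants in \eqref{eq:BM} satisfy $c(\mu)\approx1\wedge\mu^2$ and $C(\mu)\approx1\vee\mu^2$.
\end{corollary}

\begin{corollary}\label{cor:2}
Let $q_x^{(\mu)}$ be the density of the hitting time of $1$ for the process started at $x>1$. For all $\mu\in\R$ and $t>0$ we have
\[
q_x^{(\mu)}(t)\approx\gamma_1^{(\mu)}(t,x)\left(1\wedge\gamma_1^{(\mu)}(t,1)\log x\right)p^{(\mu)}(t,x,1).
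\]
If $N\ge3$, where $N$ and $\varepsilon$ are computed with $y=1$, then with $u=(x+\sqrt t)/t$ and an absolute implied constant
\[
q_x^{(\mu)}(t)=\left(\frac1{2I_{|\mu|}(u)K_{|\mu|}(u)}-\frac1t\right)F(t,x,1)\,p^{(\mu)}(t,x,1)\,(1+O(\varepsilon)).
\]
\end{corollary}

For $\mu=n/2-1$ this describes the time at which Brownian motion in $\R^n$ hits the unit ball, uniformly in $n$.

The earlier results known to us all concern a fixed index. Classical bounds for Dirichlet heat kernels, such as those of Zhang \cite{Z}, have different constants in the upper and lower exponents. Estimates with the exact exponent were obtained for the half-line in \cite{BM1,BM2}, for the interval in \cite{MSZ} and for the ball in \cite{MS}. The shifted variable $y+\sqrt t$, which we use throughout, already occurs in \cite{BM2}. Bogus \cite{B} gave asymptotics of $p_a^{(\mu)}$ for $xy/t\to\infty$. In that range, and for fixed $\mu$, his error terms are finer than ours. For large times Uchiyama \cite{U2} found the asymptotics of the density of planar Brownian motion killed on a bounded set, when the space variables are $O(t)$. For fixed $\mu$, the estimate in Corollary \ref{cor:2} is due to Byczkowski, Ma{\l}ecki and Ryznar \cite{BMR}, and the asymptotics of $q_x^{(\mu)}(t)$ as $t\to\infty$, uniform in $x$, is due to Uchiyama \cite{U1}. Parabolic barriers, as in $\Psi_g$, were studied by means of Airy functions in \cite{G,Sa}.

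The arguments of \cite{BM1,BM2,B} rest on the Hunt formula and on bounds for $q_x^{(\mu)}$. We use neither. The time inversion of Watanabe \cite{W} and Pitman and Yor \cite{PY} turns $\rho_1^{(\mu)}$ into the probability that a diffusion stays above a straight line. For this diffusion $F$ is harmonic up to a change of drift of order $t^{-1/2}$, uniformly in $\mu$. This gives a boundary Harnack inequality with constant close to one, which we apply at both ends of the bridge.

In Preliminaries we collect bounds for Bessel functions, the time inversion and the properties of $F$. Section \ref{sec:est} contains the two-sided estimates. Sections \ref{sec:large} and \ref{sec:bounded} treat the asymptotics for large and for bounded $N$, respectively.

\section{Preliminaries}

\subsection{Notation}
The letters $c,C$ denote absolute positive constants which may change from line to line. The constants in $\lesssim$, $\gtrsim$ and $O(\cdot)$ are absolute too, unless a subscript says otherwise. Since $p^{(-\mu)}/p^{(\mu)}=p_1^{(-\mu)}/p_1^{(\mu)}=(x/y)^{2\mu}$, we may assume that $\mu\ge0$. We write $\rho=\rho_1^{(\mu)}$, $\gamma=\gamma_1^{(\mu)}$ and
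\[
k=t^{-1/2},\qquad \xi=(x-1)k,\qquad \eta=(y-1)k,\qquad v=k^2+(1+\eta)k .
\]
This $v$ is the one in \eqref{eq:F}.

\subsection{Modified Bessel functions}
For $z>0$ put $Q=\sqrt{z^2+\mu^2}$, $\sigma=z^2/(2Q^2)$ and
\[
w_I=\frac{zI_\mu'}{I_\mu},\qquad w_K=-\frac{zK_\mu'}{K_\mu},\qquad W=w_I+w_K,\qquad \Delta=w_K-w_I .
\]
The Wronskian formula gives $W=1/(I_\mu K_\mu)$. Bounds of the following kind, and the use of the Riccati equation to prove them, are well known; see \cite{A,Se,SS}, and \cite{O} for (d). We prove exactly the versions that we need.

\begin{lemma}\label{lem:1}
For $\mu\ge0$ and $z>0$ the following hold.
\begin{itemize}
\item[(a)] $\mu\vee(Q-2\sigma)\le w_I\le Q\le w_K\le Q+\frac12$ and $0\le w_I'\le2$.
\item[(b)] $zW'=W\Delta$, $\ 0\le\Delta\le\frac32$ and $|1-\Delta|\le\mu^2/Q^2+2/Q$.
\item[(c)] $W\ge-zK_0'/K_0$ and $W\approx Q+1/\log(2+1/z)$.
\item[(d)] $I_\mu(z)=(2\pi Q)^{-1/2}e^{Q}\big(\frac z{\mu+Q}\big)^\mu e^{E(z)}$ with $|E(z)|\le1/z$. Moreover,
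\begin{equation}\label{eq:Iest}
I_\mu(z)\approx\frac{e^Q}{\sqrt{1+Q}}\left(\frac z{\mu+Q}\right)^\mu .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
A dot denotes the derivative with respect to $s=\log z$. We have $\dot Q=2\sigma Q$ and $\dot\sigma=2\sigma(1-2\sigma)\in[0,\frac14]$. The Bessel equation gives $\dot w_I=Q^2-w_I^2$ and $\dot w_K=w_K^2-Q^2$. Hence $e_I=Q-w_I$ and $e_K=w_K-Q$ satisfy
\[
\dot e_I=2\sigma Q-(Q+w_I)e_I,\qquad \dot e_K=(Q+w_K)e_K-2\sigma Q .
\]

(a) The power series of $I_\mu$ shows that $w_I\ge\mu$ and that $e_I\to0$ as $z\to0$. Also $w_K>0$, and $e_K$ is bounded as $z\to\infty$. Therefore
\[
e_I(s)=\int_{-\infty}^s2\sigma Q\,e^{-\int_{s'}^s(Q+w_I)}\,ds',\qquad e_K(s)=\int_s^\infty2\sigma Q\,e^{-\int_s^{s'}(Q+w_K)}\,ds'.
\]
Both are nonnegative. As $\sigma$ is nondecreasing, $e_I\le2\sigma\le1$. As $w_K\ge Q$, we get $e_K\le\frac12$. Finally, $0\le zw_I'=e_I(Q+w_I)\le4\sigma Q\le2z$.

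(b) The first two claims follow from the Riccati equations and (a). The function $h=Q(e_I-\sigma)$ satisfies $|h|\le Q\sigma$ and
\[
\dot h=-2(Q-\sigma)h+Q(e_I^2-\dot\sigma),\qquad |e_I^2-\dot\sigma|\le1 .
\]
Thus $h\to0$ as $z\to0$, and $|h|\le\frac12$ while $Q\le1$. For $Q\ge1$ we have $2(Q-\sigma)\ge Q$, so $h$ cannot leave $[-1,1]$. Hence
\begin{equation}\label{eq:eI}
|e_I-\sigma|\le\sigma\wedge Q^{-1}.
\end{equation}
Next, $\frac{d}{ds}(e_K-\sigma)=2Q(e_K-\sigma)+e_K^2-\dot\sigma$ with $|e_K^2-\dot\sigma|\le\frac14$. Integrating from infinity gives $|e_K-\sigma|\le1/(8Q)$. It remains to note that $\Delta=e_I+e_K$ and $1-2\sigma=\mu^2/Q^2$.

(c) Since $K_\mu(z)=\int_0^\infty e^{-z\cosh u}\cosh(\mu u)\,du$, the number $w_K/z$ is the mean of $\cosh u$ with respect to the normalized integrand. The increasing weight $\cosh(\mu u)$ can only increase this mean. Hence $W\ge w_K\ge-zK_0'/K_0\gtrsim1/\log(2+1/z)$, by the behaviour of $K_0$ and $K_0'$ at zero and infinity. Also $Q\le W\le2Q+e_K$, so it suffices to prove $e_K\lesssim1/\log(2+1/z)$. This is clear for $z\ge\frac14$. For $z\le\frac14$ put $j=e_K+2\sqrt z$. Then
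\[
\tfrac{d}{ds}j\ge e_K^2-z+\sqrt z\ge e_K^2+z\ge j^2/5,
\]
and so $1/j(z)\ge\frac23+\frac15\log\frac1{4z}$.

(d) Differentiation gives $\dot E=\sigma-e_I$, and $E\to0$ as $z\to\infty$. By \eqref{eq:eI} we have $|E|\le1/z$, and $|E|\le\frac14+\frac1\mu$ if $\mu>0$. This proves \eqref{eq:Iest} when $z\vee\mu\ge1$. When $z,\mu\le1$, both sides of \eqref{eq:Iest} are comparable to $z^\mu$.
\end{proof}

\subsection{Bessel processes}
The number $\rho(t,x,y)$ is the probability that the Bessel bridge $(R_s)_{s\le t}$ from $x$ to $y$ stays above $1$. It is symmetric in $x,y$, because the time reversal of $R$ is the bridge from $y$ to $x$. We use the representation
\[
R_s=\frac{Z_u}{1+u/t},\qquad u=\frac{st}{t-s},\qquad dZ_u=dB_u+\frac{w_I(yZ_u/t)+\frac12}{Z_u}\,du,\quad Z_0=x,
\]
where $B$ is a Brownian motion; see \cite{W} and \cite[Section 5]{PY}. It can be checked by a time change, since by \eqref{eq:p} the bridge has drift $(w_I(ry/\tau)+\frac12)/r-r/\tau$ at the point $r$, with $\tau=t-s$. The process $Y_u=Z_u-1-u/t$ satisfies $Y_0=x-1$ and
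\[
dY_u=dB_u+D(1+u/t+Y_u)\,du,\qquad D(r)=D_{t,y}(r)=\frac{w_I(yr/t)+\frac12}r-\frac1t .
\]
We obtain
\[
\rho(t,x,y)=\pr(Y_u>0\text{ for all }u\ge0).
\]
Solutions driven by the same $B$ do not cross, so $\rho$ is nondecreasing in $x$, and by symmetry in $y$. By the strong Markov property and scaling, for a finite stopping time $S$ we have, on $\{Y_S>0\}$,
\begin{equation}\label{eq:markov}
\pr(Y_u>0\text{ for all }u\ge S\mid\mathcal F_S)=\rho\left(\frac t\theta,1+\frac{Y_S}\theta,y\right),\qquad\theta=1+\frac St .
\end{equation}
Let $\Pi(t,x,y)$ be the probability that $Y$ hits $0$ during $[0,t]$. This interval corresponds to the first half of the bridge, so
\begin{equation}\label{eq:halves}
1-\rho(t,x,y)\le\Pi(t,x,y)+\Pi(t,y,x).
\end{equation}

\subsection{The function $F$}
For $t>0$ and $y,r\ge1$ let
\[
\omega(r)=\frac{W(vr)}r,\qquad\lambda(r)=\lambda_{t,y}(r)=\omega(r)-2k^2,\qquad m(r)=\frac{Q(vr)}r-v=\frac{\mu^2}{r(Q(vr)+vr)}.
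\]
Since $(\log(I_\mu/K_\mu))'=W/z$, formula \eqref{eq:F} reads
\begin{equation}\label{eq:Flambda}
F(t,x,y)=1-\exp\left(-\int_1^x\lambda_{t,y}(r)\,dr\right).
\end{equation}

\begin{lemma}\label{lem:2}
For $t>0$ and $y,r\ge1$ the following hold.
\begin{itemize}
\item[(a)] $m+(\eta+\frac13)k\le\lambda\le2m+2(1+\eta)k+\frac12$. If $t\ge1$, then $\lambda\le\omega\le7\lambda$.
\item[(b)] $\partial_y\lambda\ge0$ and $r|\lambda'|+t|\partial_t\lambda|+\sqrt t\,\partial_y\lambda\lesssim\lambda$.
\item[(c)] $\big|D-\frac\lambda2+\frac{\lambda'}{2\lambda}\big|\le5k$ and $D\ge(\frac\eta2-1)k$.
\item[(d)] $D_{t,y}(r)\ge D_{t,1}(r')-2k$ whenever $r\le r'\le r+1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Lemma \ref{lem:1}(a) gives $Q\vee(2Q-1)\le W\le2Q+\frac12$. This yields the upper bound and the two lower bounds
\[
\lambda\ge m+(1+\eta)k-k^2,\qquad\lambda\ge2m+2(1+\eta)k-1 .
\]
We use the first if $k\le\frac23$ and the second otherwise. If $k\le1$, then $\omega\le\lambda+2k\le7\lambda$.

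(b) With $\Delta=\Delta(vr)$, Lemma \ref{lem:1}(b) gives
\[
r\lambda'=-\omega(1-\Delta),\qquad\sqrt t\,\partial_y\lambda=\frac{k\omega\Delta}v,\qquad t\,\partial_t\lambda=-\lambda+\omega(1-\Delta)+\frac{k\omega\Delta}{2v}.
\]
Since $v\ge k\vee k^2$, we have $k\omega/v\le\lambda+2k\le7\lambda$. It remains to show that $\omega|1-\Delta|\lesssim\lambda$. For $t\ge1$ this follows from (a). For $t\le1$ we have $Q=Q(vr)\ge2$, hence $\omega\le3Q/r$ and
\[
\omega|1-\Delta|\le\frac{3\mu^2}{rQ}+6\le6m+6k\le18\lambda .
\]

(c) Using $w_I=(W-\Delta)/2$ and the formula for $\lambda'$, we find
\[
D-\frac\lambda2+\frac{\lambda'}{2\lambda}=\frac{w_I(yr/t)-w_I(vr)}r-\frac{k^2(1-\Delta)}{r\lambda}.
\]
The two terms are bounded in absolute value by $2k$ and $3k$. Next, $w_I(z)+\frac12\ge\frac12\vee(z-\frac12)\ge\frac z2$. This gives $D\ge\eta k/2-k^2/2$, which suffices for $k\le1$, and $D\ge\eta k-\frac12$, which suffices for $k\ge1$.

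(d) Since $w_I$ is increasing, we may take $y=1$. For $k\le1$ use $w_I(k^2r)\ge w_I(k^2r')-2k^2$. For $k\ge1$ note that $D_{t,1}(r)+k^2$ differs by at most $\frac12$ from the nonincreasing function $Q(k^2r)/r$.
\end{proof}

We shall use several times that $\Lambda e^{-\Lambda}\le1-e^{-\Lambda}$ for $\Lambda\ge0$. Together with \eqref{eq:Flambda} and Lemma \ref{lem:2}, this shows that for $x>1$ the function $F$ takes values in $(0,1)$, is nondecreasing in $x$ and $y$, and satisfies
\begin{equation}\label{eq:Fprop}
1-F(t,x,y)\le e^{-\xi(\eta+1/3)},\qquad t|\partial_t\log F|+\sqrt t\,|\partial_y\log F|\le C .
\end{equation}

\section{Estimates for all values of the parameters}\label{sec:est}

The first proposition moves one endpoint of the bridge away from the boundary.

\begin{proposition}\label{prop:1}
There is an absolute constant $\delta_0\in(0,1)$ with the following property. Let $0<\delta\le\delta_0$, $t>0$, $x,y>1$ and $r_\theta=1+\delta\sqrt t/\theta$. Then
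\begin{align}
\rho(t,x,y)&\ge e^{-9\delta}F(t,x,y)\inf_{1\le\theta\le2}e^{(\theta-1)/\delta}\rho(t/\theta,r_\theta,y),\label{eq:L}\\
\rho(t,x,y)&\le e^{8\delta}\frac{F(t,x,y)}{F(t,r_1,y)}.\label{eq:U1}
\end{align}
If $x<r_1$, then also
\begin{equation}\label{eq:U2}
\rho(t,x,y)\le e^{8\delta}\frac{F(t,x,y)}{F(t,r_1,y)}\,\sup_{\theta\ge1}e^{-(\theta-1)/\delta}\rho(t/\theta,r_\theta,y).
\end{equation}
\end{proposition}

\begin{proof}
For $x\ge r_1$, inequalities \eqref{eq:L} and \eqref{eq:U1} follow from the monotonicity of $\rho$ and $F$. Let $x<r_1$ and $\ell=\delta\sqrt t$. Let $S$ be the exit time of $Y$ from $(0,\ell)$, which is finite because $D\ge-k$. For $u\ge0$ and $0\le\zeta\le\ell$ put
\[
f(u,\zeta)=1-\exp\left(-\int_{1+u/t}^{1+u/t+\zeta}\lambda(r)\,dr\right),\qquad\mathcal A=\partial_u+\tfrac12\partial_\zeta^2+D(1+u/t+\zeta)\,\partial_\zeta .
\]
Then $f(0,\zeta)=F(t,1+\zeta,y)$, $f(u,0)=0$, $f_\zeta>0$ and $f_{\zeta\zeta}=(\lambda'/\lambda-\lambda)f_\zeta$. By Lemma \ref{lem:2}(b) and (c) there is an absolute constant $C_0$ such that
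\begin{equation}\label{eq:f}
|f_u|\le C_0k^2f,\qquad\left|\tfrac12f_{\zeta\zeta}+Df_\zeta\right|\le5kf_\zeta .
\end{equation}
Let $\psi(s)=5s+3s^2/\delta$. On $[0,\delta]$ we have $0\le\psi\le8\delta$, $5\le\psi'\le11$ and $\psi''=6/\delta$. Define
\[
g_\pm(u,\zeta)=f(u,\zeta)\exp\left(\pm\frac{2u}{\delta t}\mp\psi(k\zeta)\right).
\]
After division by the exponential factor, $\mathcal Ag_\pm$ equals
\[
f_u+\left(\tfrac12f_{\zeta\zeta}+Df_\zeta\mp k\psi'f_\zeta\right)+k^2f\left(\pm\frac2\delta\mp\frac3\delta+\frac{\psi'^2}2\mp\frac{D\psi'}k\right).
\]
Use \eqref{eq:f}, $\psi'\ge5$ and $D\ge-k$. For $g_+$ the expression is at most $k^2f(C_0+72-1/\delta)$. For $g_-$ it is at least $k^2f(1/\delta-C_0-11)$. Hence, if $\delta\le1/(C_0+72)$, then up to time $S$ the process $g_+(u,Y_u)$ is a nonnegative supermartingale and $g_-(u,Y_u)$ is a bounded submartingale.

By \eqref{eq:f} we have $|\log(f(S,\ell)/f(0,\ell))|\le S/(\delta t)$. Put $\kappa=F(t,x,y)/F(t,r_1,y)$. Optional stopping gives
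\begin{equation}\label{eq:exit}
\ex\left[e^{S/(\delta t)};Y_S=\ell\right]\le e^{8\delta}\kappa,\qquad\ex\left[e^{-S/(\delta t)};Y_S=\ell\right]\ge e^{-8\delta}\kappa .
\end{equation}
By \eqref{eq:markov}, $\rho(t,x,y)=\ex[\rho(t/\theta,r_\theta,y);Y_S=\ell]$ with $\theta=1+S/t$. So the first inequality in \eqref{eq:exit} gives \eqref{eq:U2}, and hence \eqref{eq:U1}. Both inequalities together give, for $\delta$ small,
\[
\ex\left[e^{-S/(\delta t)};Y_S=\ell,\ S\le t\right]\ge\left(e^{-8\delta}-e^{8\delta-1/\delta}\right)\kappa\ge e^{-9\delta}F(t,x,y).
\]
This proves \eqref{eq:L}.
\end{proof}

We now apply this at both ends. For given $t$ and $\delta$ let $x_*=1+\delta\sqrt t/4$ and
\[
\rho_*=\inf_{t/4\le\tau\le t}\rho(\tau,x_*,x_*),\qquad F_*=\inf_{t/4\le\tau\le t}F(\tau,x_*,1).
\]

\begin{proposition}\label{prop:2}
There is an absolute constant $\delta_1\in(0,\delta_0]$ such that for $0<\delta\le\delta_1$, $t>0$ and $x,y>1$
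\[
e^{-C\delta}\rho_*\le\frac{\rho(t,x,y)}{\Phi(t,x,y)}\le\frac{e^{C\delta}}{F_*^2}.
\]
\end{proposition}

\begin{proof}
By symmetry let $x\le y$. If $x\ge r_1$, then $\rho_*\le\rho\le1$ and $F_*^2\le\Phi\le1$, and we are done. Let $x<r_1$. Then $|r_\theta-x|\le\delta\sqrt t$ for $\theta\ge1$, so by \eqref{eq:Fprop} there is an absolute constant $C_1$ such that
\begin{equation}\label{eq:shift}
\left|\log\frac{F(t/\theta,y,r_\theta)}{F(t,y,x)}\right|\le C_1(\delta+\log\theta),\qquad\theta\ge1 .
\end{equation}
Next, $\rho(t/\theta,r_\theta,y)=\rho(t/\theta,y,r_\theta)$. Applying \eqref{eq:L} and \eqref{eq:U1} to the latter quantity, we get
\[
e^{-9\delta}\rho_*\le\frac{\rho(t/\theta,r_\theta,y)}{F(t/\theta,y,r_\theta)}\le\frac{e^{8\delta}}{F_*},\qquad1\le\theta\le2 .
\]
Indeed, all times that occur lie in $[t/4,t]$, and all points that occur are at least $x_*$. For every $\theta\ge1$ the same ratio is at most $C_2=e^{8\delta_0}/(1-e^{-\delta_0/3})$, by \eqref{eq:U1} with $\delta_0$ and by \eqref{eq:Fprop}.

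Choose $\delta_1$ so small that $\theta^{C_1}e^{-(\theta-1)/\delta_1}$ is at most $1$ for $\theta\ge1$ and at most $1/C_2$ for $\theta\ge2$. By \eqref{eq:shift}, the infimum in \eqref{eq:L} is then at least $e^{-C\delta}\rho_*F(t,y,x)$, and the supremum in \eqref{eq:U2} is at most $e^{C\delta}F(t,y,x)/F_*$. Since $F(t,r_1,y)\ge F_*$, the result follows.
\end{proof}

\begin{proposition}\label{prop:3}
For $t>0$ and $x,y>1$ we have
\begin{equation}\label{eq:Pi}
\Pi(t,x,y)\le e^{2-\xi(1+\eta/2)}.
\end{equation}
For every $\delta>0$ there is $c(\delta)>0$, depending only on $\delta$, such that $\rho(t,x,y)\ge c(\delta)$ whenever $\xi,\eta\ge\delta$.
\end{proposition}

\begin{proof}
Let $\alpha=(1+\eta/2)k$. By Lemma \ref{lem:2}(c), $Y_u\ge x-1+B_u+(\alpha-2k)u$ until $Y$ hits zero. If this happens at a time $u\le t$, then
\[
-\alpha B_u-\tfrac12\alpha^2u\ge\alpha(x-1)+(\tfrac12\alpha^2-2k\alpha)u\ge\alpha(x-1)-2 .
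\]
The maximal inequality for the exponential martingale gives \eqref{eq:Pi}. In particular, by \eqref{eq:halves}, $\rho\ge\frac12$ when $\xi,\eta\ge4$.

Now let $\xi,\eta\ge\delta$. With probability at least $c_1(\delta)>0$ the process $x-1+B_u-ku$ stays positive on $[0,t]$ and exceeds $8\sqrt t$ at time $t$. Then the same holds for $Y$, and \eqref{eq:markov} gives $\rho(t,x,y)\ge c_1(\delta)\rho(t/2,1+4\sqrt t,y)$. Repeating this at the other end, we get
\[
\rho(t,x,y)\ge c_1(\delta)^2\rho\big(t/4,1+4\sqrt t,1+4\sqrt{t/2}\big)\ge c_1(\delta)^2/2 .\qedhere
\]
\end{proof}

Take $\delta=\delta_1$ in Proposition \ref{prop:2}. Then $\rho_*\gtrsim1$ by Proposition \ref{prop:3}, and $F_*\gtrsim1$ by \eqref{eq:Fprop}. Thus
\begin{equation}\label{eq:rhoPhi}
\rho(t,x,y)\approx\Phi(t,x,y),
\end{equation}
which is the first assertion of Theorem \ref{thm:2}. It remains to express $F$ in elementary terms.

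\begin{proposition}\label{prop:4}
For $t>0$, $x>1$ and $y\ge1$ we have $\lambda_{t,y}(1)\approx\gamma(t,y)$ and
\[
F(t,x,y)\approx1\wedge\gamma(t,y)\log x .
\]
\end{proposition}

\begin{proof}
Note that $\gamma(t,y)=(v-k^2)+\mu^2/(\mu+k^2)+1/\log(2+1/v)$.

Let $t\le1$. By Lemma \ref{lem:2}(a), $\lambda(1)\approx m(1)+(v-k^2)$. The function $s\mapsto\sqrt{\mu^2+s^2}-s$ is nonincreasing and $1$-Lipschitz. It equals $m(1)$ at $s=v$ and is comparable to $\mu^2/(\mu+k^2)$ at $s=k^2$. Also $1/\log(2+1/v)\lesssim1\le v-k^2$. Hence $\lambda(1)\approx\gamma\gtrsim1$. By Lemma \ref{lem:2}(b), $\lambda\approx\lambda(1)$ on $[1,2]$. So \eqref{eq:Flambda} gives the claim for $x\le2$, and for $x\ge2$ both sides are comparable to $1$.

Let $t\ge1$. Then $\lambda(r)\approx W(vr)/r$. Moreover $k^2\le v/2$ and $0\le\mu-\mu^2/(\mu+k^2)\le k^2$. So Lemma \ref{lem:1}(c) gives $\lambda(1)\approx W(v)\approx\gamma$. As $W$ is increasing,
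\[
W(v)\log x\lesssim\int_1^x\lambda(r)\,dr\lesssim W(vx)\log x .
\]
It is therefore enough to show that $W(vx)\lesssim W(v)$ when $W(v)\log x$ is less than a small absolute constant. We choose the constant by means of Lemma \ref{lem:1}(c), so that this condition forces $x\le2$ if $v\ge\frac14$, and $x\le v^{-1/2}$ if $v<\frac14$. In the first case $W(vx)\le2^{3/2}W(v)$ by Lemma \ref{lem:1}(b). In the second case $W(vx)\le W(\sqrt v)\lesssim W(v)$ by Lemma \ref{lem:1}(c).
\end{proof}

Theorem \ref{thm:1} follows from \eqref{eq:rhoPhi}, Proposition \ref{prop:4} and scaling.

\begin{proof}[Proof of Corollary \ref{cor:1}]
By the reflection principle,
\[
\rho_1^{(1/2)}(t,x,y)=\frac{1-e^{-2(x-1)(y-1)/t}}{1-e^{-2xy/t}},
\]
which is comparable to the expression in square brackets in \eqref{eq:BM}. From the definition of $\gamma$ we get $\gamma_1^{(\mu)}\gtrsim1\wedge\mu$, $\gamma_1^{(\mu)}\le\gamma_1^{(1/2)}+\mu$ and $\gamma_1^{(1/2)}\le\gamma_1^{(\mu)}+\frac12$. Hence
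\[
(1\wedge\mu)\gamma_1^{(1/2)}\lesssim\gamma_1^{(\mu)}\lesssim(1\vee\mu)\gamma_1^{(1/2)},
\]
and Theorem \ref{thm:1} shows that the ratio in \eqref{eq:BM} lies between $c(1\wedge\mu^2)$ and $C(1\vee\mu^2)$. By the same theorem, this ratio is comparable to $1$ if $t=1$ and $x=y\to\infty$. It is comparable to $\mu^2$ if first $x,y\to1$ and then $t\to\infty$.
\end{proof}

\section{Asymptotics for $N$ large}\label{sec:large}

In view of Proposition \ref{prop:2}, the main task is to show that $\rho_*$ and $F_*$ are close to $1$.

\begin{proposition}\label{prop:5}
Let $M=(1+\mu)^{4/3}t\ge3$, $0<\delta\le1$, $x=1+\delta\sqrt t$ and $y>1$. Then
\[
\Pi(t,x,y)+1-F(t,x,1)\lesssim(\delta\sqrt M)^{-(1\wedge2\mu)}.
\]
If $\mu\le\frac12$, then the left-hand side is also at most $C\log(2/\delta)/\log M$.
\end{proposition}

\begin{proof}
In this proof $\lambda$, $m$ and $v$ are taken with $y=1$. Put
\[
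H_j(\zeta)=\exp\left(-\int_j^{j+\zeta}\lambda(r)\,dr\right),\qquad j=1,2 .
\]
Then $1-F(t,x,1)=H_1(\delta\sqrt t)$. We first prove that
\begin{equation}\label{eq:PiH}
\Pi(t,x,y)\lesssim H_2(\delta\sqrt t).
\end{equation}
Let $h=-H_2'>0$. The function $-h'/(2h)$ equals $\lambda/2-\lambda'/(2\lambda)$ evaluated at $2+\zeta$. So Lemma \ref{lem:2}(c) and (d) give
\begin{equation}\label{eq:h}
h'\le12kh,\qquad D_{t,y}(1+u/t+\zeta)\ge-\frac{h'(\zeta)}{2h(\zeta)}-7k\quad\text{for }0\le u\le t,\ \zeta\ge0 .
\end{equation}
Fix a smooth nonincreasing function $\chi$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$, and put
\[
\varphi(\zeta)=\int_\zeta^\infty h(s)e^{14ks}\chi(ks)\,ds .
\]
Then $0\le\varphi\lesssim H_2$ and $\varphi(0)\ge1-H_2(\sqrt t)\ge1-e^{-1/3}$. By \eqref{eq:h}, for $u\le t$,
\[
\tfrac12\varphi''+D_{t,y}(1+u/t+\zeta)\varphi'\le\tfrac k2\,h(\zeta)e^{14k\zeta}|\chi'(k\zeta)|\lesssim k^2\int_{\sqrt t}^{2\sqrt t}h(s)\,ds\le k^2H_2(\sqrt t).
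\]
In the middle step we used that $\chi'(k\zeta)=0$ unless $2\sqrt t\le\zeta\le3\sqrt t$, and that $h'\le12kh$. We apply It\^o's formula to $\varphi(Y_u)$, stopped at time $t$ or on hitting zero. It gives $\varphi(0)\Pi(t,x,y)\le\varphi(\delta\sqrt t)+CH_2(\sqrt t)$, and \eqref{eq:PiH} follows.

It remains to bound $H_j(\delta\sqrt t)$ for $j=1,2$. Suppose that $t\le1$. Then $M\ge3$ forces $\mu\ge1$. Since $v\le2k^2$, for $1\le r\le3$ we have
\[
\sqrt t\,\lambda(r)\ge\sqrt t\,m(r)\gtrsim\mu\sqrt t\wedge\mu^2t^{3/2}\gtrsim\sqrt M .
\]
Thus $H_j(\delta\sqrt t)\le e^{-c\delta\sqrt M}\lesssim(\delta\sqrt M)^{-1}$.

Suppose that $t\ge1$. Since $W\ge2\mu$ and $2k^2\delta\sqrt t\le2$, we get
\[
H_j(\delta\sqrt t)\le e^2(1+\delta\sqrt t/2)^{-2\mu}.
\]
For $\mu\le\frac12$ this is the first claimed bound, because $t\approx M$. For $\mu\ge\frac12$ Bernoulli's inequality gives $(1+\delta\sqrt t/2)^{2\mu}\ge\mu\delta\sqrt t\gtrsim\delta\sqrt M$.

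Finally, if $\mu\le\frac12$, then $t\ge1$ and $k\le v\le2k$. By Lemma \ref{lem:1}(c),
\[
H_j(\delta\sqrt t)\le e^2\frac{K_0(v(j+\delta\sqrt t))}{K_0(vj)}\le e^2\frac{K_0(\delta)}{K_0(4k)}\lesssim\frac{\log(2/\delta)}{\log M}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By \eqref{eq:rhoPhi}, it suffices to prove \eqref{eq:asym} when $\varepsilon$ is less than a small absolute constant. In particular $N$ is large. Let $x\le y$, so that $N=(1+\mu)^{4/3}t+\eta^2$.

Assume first that $\eta^2\ge N/2$, and take $\delta=N^{-1/4}$. By \eqref{eq:U1} and \eqref{eq:Fprop},
\[
\frac\rho\Phi\le\frac{e^{8\delta}}{F(t,r_1,y)F(t,y,x)}\le\frac{e^{8\delta}}{(1-e^{-\delta\eta})(1-e^{-\eta/3})}.
\]
By \eqref{eq:L}, \eqref{eq:halves} and \eqref{eq:Pi},
\[
\frac\rho\Phi\ge e^{-9\delta}\inf_{1\le\theta\le2}\rho(t/\theta,r_\theta,y)\ge e^{-9\delta}\left(1-2e^{2-\delta\eta/2}\right).
\]
Since $\delta\eta\gtrsim N^{1/4}$, we obtain $|\rho/\Phi-1|\lesssim N^{-1/4}\lesssim\varepsilon$.

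Assume now that $(1+\mu)^{4/3}t\ge N/2$. For $\tau\in[t/4,t]$ we have $x_*=1+\delta'\sqrt\tau$ with $\delta'\in[\delta/4,\delta/2]$, and $(1+\mu)^{4/3}\tau\approx N$. Proposition \ref{prop:5} and \eqref{eq:halves}, with $\delta=N^{-1/4}$, give
\[
\delta+(1-\rho_*)+(1-F_*)\lesssim N^{-(1\wedge2\mu)/4}.
\]
For $\mu\ge\frac12$ this is $O(\varepsilon)$. For $\mu\le\frac12$ we may instead take $\delta=1/\log N$, and the same sum is then $O(\log\log N/\log N)$. So in every case there is a choice of $\delta$ for which the sum is $O(\varepsilon)$. Proposition \ref{prop:2} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:2}]
The hitting density is the probability flux through the boundary:
\[
q_x^{(\mu)}(t)=\tfrac12\,\partial_yp_1^{(\mu)}(t,x,y)\big|_{y=1}=\tfrac12\,p^{(\mu)}(t,x,1)\lim_{y\to1^+}\frac{\rho(t,x,y)}{y-1}.
\]
By \eqref{eq:Flambda}, $\Phi(t,x,y)/(y-1)\to F(t,x,1)\lambda_{t,x}(1)$ as $y\to1^+$. Both claims now follow from Theorem \ref{thm:2} and Proposition \ref{prop:4}.
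\end{proof}

\section{Asymptotics for $N$ bounded}\label{sec:bounded}

\begin{proof}[Proof of Theorem \ref{thm:3}]
We have $\xi,\eta\le\sqrt A$, $g\le A^{3/2}$ and $\mu^2t^2=g\sqrt t$. Let $z=xy/t$, and let $b$ be the Brownian bridge of length $1$ from $\xi$ to $\eta$. Until it hits $1$, the Bessel process has the density
\[
\left(\frac{R_t}x\right)^{\mu+1/2}\exp\left(-\frac{\mu^2-1/4}2\int_0^t\frac{ds}{R_s^2}\right)
\]
with respect to Brownian motion, by the Girsanov theorem. Conditioning on the endpoint, rescaling and dividing by \eqref{eq:p}, we get
\begin{equation}\label{eq:FK}
\sqrt{2\pi z}\,e^{-z}I_\mu(z)\,\rho(t,x,y)=\ex\left[\exp\left(-\frac{(\mu^2-1/4)t}2\int_0^1\frac{ds}{(1+\sqrt t\,b_s)^2}\right);\min b>0\right].
\end{equation}

For $s\ge0$ we have $0\le(1+s)^{-2}-1+2s\le3s^2$. So on $\{\min b>0\}$ the exponent in \eqref{eq:FK} equals
\[
-\frac{\mu^2t}2+g\int_0^1b_s\,ds+V,\qquad-\frac32\,g\sqrt t\,\max b^2\le V\le\frac t8 .
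\]
Conditioned to stay positive, $b$ is a three-dimensional Bessel bridge. Hence $\max b$ is stochastically dominated by $\xi+\eta+\max|\beta|$, where $\beta$ is a standard Brownian bridge in $\R^3$. It follows that $\max b^2$ has mean $O_A(1)$ under the probability measure proportional to $\mathbf 1_{\{\min b>0\}}e^{g\int b}\,d\pr$. By Jensen's inequality, the right-hand side of \eqref{eq:FK} is
\[
e^{-\mu^2t/2+O_A(\sqrt t)}\,\ex\left[e^{g\int_0^1b_s\,ds};\min b>0\right].
\]
The variable $\int_0^1b_s\,ds$ has mean $(\xi+\eta)/2$, variance $1/12$ and covariance $s(1-s)/2$ with $b_s$. By the Cameron--Martin formula, the right-hand side of \eqref{eq:FK} therefore equals
\begin{equation}\label{eq:rhs}
\exp\left(-\frac{\mu^2t}2+\frac{g(\xi+\eta)}2+\frac{g^2}{24}+O_A(\sqrt t)\right)\Psi_g(\xi,\eta).
\end{equation}

On the other hand, $\mu/z\le\mu t=O_A(1)$, so Lemma \ref{lem:1}(d) and Taylor's formula give
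\[
\log\left(\sqrt{2\pi z}\,e^{-z}I_\mu(z)\right)=-\frac{\mu^2}{2z}+\frac{\mu^4}{24z^3}+O_A\left(\frac{\mu^6}{z^5}+\frac{\mu^2}{z^2}+\frac1z\right).
\]
The error term is $O_A(g^3\sqrt t+g\sqrt t+t)=O_A(\sqrt t)$. Since $1/z=t\,(1-\sqrt t(\xi+\eta)+O_A(t))$, the two main terms add up to
\[
-\frac{\mu^2t}2+\frac{g(\xi+\eta)}2+\frac{g^2}{24}+O_A(\sqrt t).
\]
Comparing this with \eqref{eq:FK} and \eqref{eq:rhs}, we obtain $\rho(t,x,y)=\Psi_g(\xi,\eta)\,e^{O_A(\sqrt t)}$.
\end{proof}

\end{document}
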